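\documentclass[11pt,letterpaper,reqno]{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks=true,linkcolor=black,citecolor=black,urlcolor=black]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Op}{\textup{Op}}
\newcommand{\gS}{\mathfrak{S}}
\newcommand{\gY}{\mathfrak{Y}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bW}{\mathbf{W}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[The NLS system for infinitely many fermions]{A short proof of global
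well-posedness of the NLS system for infinitely many fermions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of the theorem of Chen, Hong and Pavlovi\'c that the cubic
NLS system for infinitely many fermions is globally well-posed, in dimensions
$d=2,3$, for all perturbations of the Fermi sea with finite relative energy.
A square root of the density matrix is constructed by the classical $H^1$
contraction argument for the Gross--Pitaevskii equation. The relative kinetic
energy is a sum of two squared Hilbert--Schmidt norms, one for particles and one
for holes, and we differentiate it directly along this solution. The proof uses
no approximation by regular solutions and no persistence of regularity.
\end{abstract}

\tableofcontents

\section{Introduction}

In the mean field description, $N$ fermions in $\R^d$ with a repulsive contact
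interaction occupy orthonormal orbitals $\phi_1,\dots,\phi_N\in L^2(\R^d)$, which
evolve according to the NLS system
$$
i\partial_t\phi_j=(-\Delta+\rho)\phi_j,\qquad \rho=\sum_{k=1}^N|\phi_k|^2 .
$$
For the density matrix $\gamma=\sum_j|\phi_j\ra\la\phi_j|$, with density
$\rho_\gamma(x)=\gamma(x,x)$, this becomes
$i\partial_t\gamma=[-\Delta+\rho_\gamma,\gamma]$, and the Pauli principle becomes
$0\leq\gamma\leq1$. In this form the equation also makes sense for infinitely many
particles. Its basic equilibrium is the Fermi sea
$\Pi^-=\mathbf 1_{(-\Delta\leq1)}$, which has constant density. The perturbation
$Q=\gamma-\Pi^-$ obeys
\begin{equation}\label{NLS}
i\partial_tQ=[-\Delta+\rho_Q,\Pi^-+Q],\qquad Q(0)=Q_0 .
\end{equation}

The Cauchy theory near such equilibria was initiated by Lewin and Sabin \cite{LS},
who treated potentials $w*\rho_Q$ with $w\in L^1\cap L^\infty$. Their a priori
bound comes from the energy relative to $\Pi^-$, through the Lieb--Thirring
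inequality at positive density of Frank, Lewin, Lieb and Seiringer \cite{FLLS}.
Chen, Hong and Pavlovi\'c \cite{CHP} reached the case $w=\delta$: for $d=2,3$,
equation \eqref{NLS} is globally well-posed for all data of finite relative energy.
Hadama and Hong \cite{HH} later proved an analogue at positive temperature for
$d=3$.

The proof in \cite{CHP} builds local solutions by means of Strichartz estimates for
operator kernels and for densities. To show that they conserve the energy, it sets
up a second local theory for smooth trace class operators, approximates the data by
such operators, and proves that their regularity persists, passing through two
intermediate fractional spaces. Lower semicontinuity and time reversal then give
the conservation law. Approximation by regular solutions is also the route taken in
\cite{LS,HH}.

In this paper we prove the same theorem with one contraction argument and one
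identity. We write $\gamma=aa^*$ and $1-\gamma=bb^*$, where $a$ and $b$ solve the
same Schr\"odinger equation. Regarded as an $\ell^2$-valued function, $a$ solves a
Gross--Pitaevskii equation, for which the ordinary Strichartz estimate suffices.
The operator $b$ describes the holes in the Fermi sea. With its help we show that a
single linear functional on $H^1$ gives both the rate of change of the kinetic
energy and the rate of change of the density. Conservation of energy follows at
once. An estimate for densities is needed only to check that the solution has the
additional half derivative asserted in \cite{CHP}.

Several of these ideas have precedents. Working with a square root of $\gamma$ is
the random field formulation of de Suzzoni \cite{dS}, developed further in
\cite{CdS}. The global result \cite[Theorem 2]{dS} assumes that a square root of
$\gamma$ differs from that of the equilibrium by a Hilbert--Schmidt operator, so it
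does not cover the energy space, which contains non-compact $Q$. Splitting a datum
of finite energy into a smooth background and an $H^1$ function is standard for the
scalar Gross--Pitaevskii equation; see G\'erard \cite{Ge} and Gallo \cite{Ga}. The
pair $(\gamma^{1/2},(1-\gamma)^{1/2})$ goes back to Araki and Wyss \cite{AW}.
Deriving conservation laws from the integral equation without approximation is due
to Ozawa \cite{Oz}, and was done for scalar equations with a nonzero background by
Miyazaki \cite{Mi}. Lemma \ref{lem:density} below is a special case of the
estimates in \cite[Section 3]{CHP}; we prove it in a few lines, by the same Fourier
method. What we add is the observation that the whole energy space fits into the
Gross--Pitaevskii scheme, and the particle--hole identity of
Section \ref{sec:energy}.

No result of \cite{CHP} is used. Apart from textbook facts, we rely on the scalar
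Strichartz estimate \eqref{scalar} and on the Lieb--Thirring inequality \eqref{LT},
both of which are also inputs of \cite{CHP}.

\section{Statement of the main result}

\subsection{Notation}

Throughout, $d\in\{2,3\}$ and, as in \cite{CHP}, the chemical potential is $1$. We
put
$$
H=-\Delta-1,\qquad H_\pm=\max(\pm H,0),\qquad S(t)=e^{-itH},
$$
and $\Pi_2^-=\mathbf 1_{(-\Delta\leq2)}$, $\Pi_2^+=1-\Pi_2^-$. The constant density
of $\Pi^-$ is called $m$. The Schatten classes on $L^2(\R^d)$ are denoted by
$\gS^p$, and $\cH^1$ is the space with norm
$\|K\|_{\cH^1}=\|\la\nabla\ra K\la\nabla\ra\|_{\gS^2}$. Inner products are
antilinear in the first argument.

The density of a locally trace class operator $Q$ is defined by
$\Tr(\chi Q\chi)=\int\chi^2\rho_Q$ for real $\chi\in L^\infty$ of compact support.
Since $\chi\la\nabla\ra^{-2}\in\gS^2$, we have $\chi\la\nabla\ra^{-1}\in\gS^4$, and
so $K\mapsto\rho_K$ is continuous from $\cH^1$ to $L^1_{\rm loc}$. Since also
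$\chi\Pi_2^-\in\gS^2$, every bounded self-adjoint $Q$ with $\Pi_2^+Q\in\cH^1$ has a
density.

\subsubsection*{\bf The space of initial data}
For $Q=\gamma-\Pi^-$ with $0\leq\gamma\leq1$, the relative kinetic energy
$\Tr_0(-\Delta-1)Q$ of \cite{FLLS,CHP} is
\begin{equation}\label{T}
\cT(Q)=\Tr H_+^{1/2}\gamma H_+^{1/2}+\Tr H_-^{1/2}(1-\gamma)H_-^{1/2}\in[0,\infty].
\end{equation}
The relative energy space and the relative energy are
$$
\cK=\big\{Q=\gamma-\Pi^-:\ 0\leq\gamma\leq1,\ \cT(Q)<\infty\big\},\qquad
\cE(Q)=\cT(Q)+\frac12\int_{\R^d}\rho_Q^2\,dx .
$$

\subsubsection*{\bf The solution space}
A pair $(q,r)$ is admissible if $q,r\geq2$, $r<\infty$ and
$\frac2q+\frac dr=\frac d2$. Writing $K^\sharp(t,x,x')$ for the kernel of
$\la\nabla\ra K(t)\la\nabla\ra$, set
$$
\|K\|_{\cS^1(I)}=\sup_{(q,r)\text{ admissible}}
\Big\{\|K^\sharp\|_{L^q_t(I;L^r_xL^2_{x'})}+\|K^\sharp\|_{L^q_t(I;L^r_{x'}L^2_x)}\Big\}.
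$$
Let $\eta=0$ if $d=2$, and fix any $\eta\in(0,\frac12]$ if $d=3$. The space
$\gY^1(I)$ consists of the self-adjoint $Q(t)$ with finite norm
$$
\|Q\|_{\gY^1(I)}=\|Q\|_{C(I;\Op)}+\|\Pi_2^+Q\|_{\cS^1(I)}
+\|\rho_Q\|_{L^2(I;H^{\frac32-\eta})\cap L^\infty(I;L^2)} .
$$
As usual, \eqref{NLS} is understood in Duhamel form. Thus $Q\in\gY^1(I)$ is a
solution if $\gamma=\Pi^-+Q$, $\gamma_0=\Pi^-+Q_0$ and $V=\rho_Q$ satisfy
\begin{equation}\label{Duhamel}
\gamma(t)=S(t)\gamma_0S(-t)-i\int_0^tS(t-s)[V,\gamma](s)S(s-t)\,ds .
\end{equation}
Here $[V,\gamma]=V\gamma-(V\gamma)^*$, and the integral converges in $\gS^2$; see
\eqref{Vgamma}.

\begin{remark}
For $d=2$ the Strichartz constant is unbounded as $r\to\infty$, because the
endpoint estimate is false \cite{MS}. The supremum defining $\cS^1$ is then taken,
as is customary, over $r\leq r_0$ with $r_0<\infty$ arbitrary. This convention is
already needed for the linear estimates of \cite{CHP}. Our solution does not depend
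on $r_0$, and the uniqueness proof uses only the pair $(\infty,2)$ from this norm.
\end{remark}

\subsection{The main result and a description of the proof}

The following is the main theorem of \cite{CHP}.

\begin{theorem}[Global well-posedness]\label{thm:main}
Let $d=2,3$ and $Q_0\in\cK$. Equation \eqref{NLS} has a solution $Q$ on $\R$ which
belongs to $\gY^1((-T^-,T^+))$ for all $0<T^\pm<\infty$, and it has no other
solution in any of these spaces. For every $t\in\R$,
$$
Q(t)\in\cK\qquad\text{and}\qquad\cE(Q(t))=\cE(Q_0).
$$
\end{theorem}

After the linear estimates of Section \ref{sec:strichartz}, the proof has three
steps.

\medskip
{\bf Step 1}: In Section \ref{sec:local} we solve
$i\partial_ta=(H+|a|^2-m)a$ with $a(0)=\gamma_0^{1/2}$, and put $Q=aa^*-\Pi^-$.
This gives the local result.

\begin{theorem}[Local well-posedness]\label{thm:local}
Let $Q_0\in\cK$, and let $I=[-\tau,\tau]$ with $\tau=c(1+\cT(Q_0))^{-4}$, where
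$c>0$ is a small absolute constant. Then \eqref{NLS} has a solution
$Q\in\gY^1(I)$. Any solution of class $\gY^1$ on a neighborhood of $t=0$, with the
same datum, coincides with $Q$ near $t=0$.
\end{theorem}

{\bf Step 2}: In Section \ref{sec:energy} we introduce the hole operator $b$ and
differentiate the energy.

\begin{theorem}[Conservation of the relative energy]\label{thm:energy}
The solution constructed in Theorem \ref{thm:local} satisfies $Q(t)\in\cK$ and
$\cE(Q(t))=\cE(Q_0)$ for all $t\in I$.
\end{theorem}

{\bf Step 3}: Since $\cT\leq\cE$, the local result can be iterated with a fixed
time step. This is done in Section \ref{sec:global}.

\section{Strichartz estimates}\label{sec:strichartz}

\subsection{Operators as vector-valued functions}

Fix an orthonormal basis $\{e_j\}_{j\geq1}$ of $L^2(\R^d)$. We identify a bounded
operator $a$ with the sequence of functions $a_j=ae_j$, and write
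$|a(x)|^2=\sum_j|a_j(x)|^2$. Then $\rho_{aa^*}=|a|^2$, and operators multiplying
$a$ from the left act on each $a_j$ separately. Let $\bL^p$, $\bH^1$ and
$\bW^{1,p}$ be the Lebesgue and Sobolev spaces of $\ell^2$-valued functions on
$\R^d$. Thus
$$
\|a\|_{\bL^2}=\|a\|_{\gS^2},\qquad\|a\|_{\bH^1}=\|\la\nabla\ra a\|_{\gS^2},
$$
and $|a(x)|=\|a(x,\cdot)\|_{L^2}$ if $a$ has a square integrable kernel. We will
use the sum space $Z=\bW^{1,4}+\bW^{1,\infty}$.

\begin{lemma}\label{lem:product}
$(i)$ For every bounded operator $a$, we have
$\|\Pi_2^-a\|_{\bW^{1,\infty}}\lesssim\|a\|_{\Op}$.\\
$(ii)$ For $a\in Z$, $\varphi\in H^1$ and $u\in\bH^1$,
$$
\|a\|_{\bL^\infty}\lesssim\|a\|_Z,\qquad
\|\varphi a\|_{\bH^1}\lesssim\|\varphi\|_{H^1}\|a\|_Z,\qquad
\|\la u,a\ra_{\ell^2}\|_{H^1}\lesssim\|u\|_{\bH^1}\|a\|_Z .
$$
\end{lemma}

\begin{proof}
$(i)$ We have $(\Pi_2^-f)(x)=\la k_x,f\ra$, where $\|k_x\|_{L^2}$ is finite and
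independent of $x$. By Parseval's identity,
$|(\Pi_2^-a)(x)|=\|a^*k_x\|_{L^2}\lesssim\|a\|_{\Op}$. The same holds for
$\nabla\Pi_2^-$.

$(ii)$ The embeddings $H^1\subset L^4$ and $W^{1,4}\subset L^\infty$ extend to
$\ell^2$-valued functions, because $|\nabla|a||\leq|\nabla a|$. This gives the first
bound. Let $f$ stand for $\varphi$ or $u$. By the Leibniz rule, the $H^1$ norm of
the product is $\lesssim\|f\|_{H^1}\|a\|_{\bL^\infty}+\||f||\nabla a|\|_{L^2}$. The
last term is at most $\|f\|_{L^4}\|\nabla a\|_{\bL^4}$ if $a\in\bW^{1,4}$, and at
most $\|f\|_{L^2}\|\nabla a\|_{\bL^\infty}$ if $a\in\bW^{1,\infty}$.
\end{proof}

For admissible $(q,r)$, the Strichartz estimate \cite{KT} states that
\begin{equation}\label{scalar}
\|e^{it\Delta}f\|_{L^q(\R;L^r)}\lesssim\|f\|_{L^2},
\end{equation}
uniformly in $(q,r)$ when $r$ is bounded. Since $q,r\geq2$, Minkowski's inequality
extends it to $\ell^2$-valued $f$. We apply it with $(q,r)=(\frac8d,4)$, and define
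$$
X(I)=C(I;\bH^1)\cap L^{8/d}(I;\bW^{1,4})
$$
for intervals $I\ni0$. Minkowski's inequality in $s$ then gives
\begin{equation}\label{vector}
\Big\|S(t)u_0-i\int_0^tS(t-s)F(s)\,ds\Big\|_{X(I)}
\lesssim\|u_0\|_{\bH^1}+\|F\|_{L^1(I;\bH^1)} .
\end{equation}

\subsection{Estimates for operator kernels and density functions}

The next lemma serves only to verify that our solution lies in $\gY^1$.

\begin{lemma}\label{lem:density}
Let $K_0\in\cH^1$, $R\in L^1(I;\cH^1)$ and
$$
K(t)=S(t)K_0S(-t)-i\int_0^tS(t-s)R(s)S(s-t)\,ds .
$$
Then
$$
\|K\|_{\cS^1(I)}+\big\||\nabla|^{\frac12}\rho_K\big\|_{L^2(I;H^{1-\eta})}
\lesssim\|K_0\|_{\cH^1}+\|R\|_{L^1(I;\cH^1)} .
$$
\end{lemma}

\begin{proof}
By Minkowski's inequality in $s$, it suffices to treat $R=0$ and $I=\R$, and by
density we may assume that $K_0$ has a Schwartz kernel. The norms $L^r_xL^2_{x'}$
and $L^r_{x'}L^2_x$ of a kernel are the $\bL^r$ norms of the operator and of its
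adjoint. The $\bL^r$ norm is unchanged by a unitary factor on the right. Hence the
$\cS^1$ bound is the $\ell^2$-valued form of \eqref{scalar}.

Let $\xi=\frac k2+p$ and $\xi'=\frac k2-p$. Up to a constant,
$$
\widehat{\rho_K}(t,k)=\int_{\R^d}e^{-2itk\cdot p}\,\widehat{K_0}(\xi,\xi')\,dp .
$$
Write $p=\sigma\frac k{|k|}+y$ with $y\perp k$. We apply Plancherel's theorem in
$t$ and then the Cauchy--Schwarz inequality in $y$. As
$\int_{\R^{d-1}}\la y\ra^{-2-2\eta}dy<\infty$, this yields
$$
|k|\int_\R|\widehat{\rho_K}(t,k)|^2dt
\sim\int_\R\Big|\int_{k^\perp}\widehat{K_0}(\xi,\xi')\,dy\Big|^2d\sigma
\lesssim\int_{\R^d}\la y\ra^{2+2\eta}|\widehat{K_0}(\xi,\xi')|^2dp .
$$
Both $|\xi|$ and $|\xi'|$ are at least $|y|$, and one of them is at least $|k|/2$.
Therefore $\la k\ra^{1-\eta}\la y\ra^{1+\eta}\lesssim\la\xi\ra\la\xi'\ra$. It
remains to multiply by $\la k\ra^{2-2\eta}$ and integrate in $k$.
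\end{proof}

\section{Local well-posedness}\label{sec:local}

Let $Q_0=\gamma_0-\Pi^-\in\cK$. We look for $a$ in the form $a=g+u$ with
$u(0)=u_0$, where
$$
g(t)=S(t)\Pi_2^-\gamma_0^{1/2},\qquad u_0=\Pi_2^+\gamma_0^{1/2}.
$$
Since $H\Pi_2^-$ is bounded, $g$ is continuous in operator norm. Put
$V_0=|g|^2-m$. Lemma \ref{lem:product}$(i)$ and Lemma \ref{lem:data} give, for all
$t$,
\begin{equation}\label{data}
\|g(t)\|_{\bW^{1,\infty}}\lesssim1,\qquad
\|u_0\|_{\bH^1}+\|V_0(t)\|_{H^2}\lesssim\cT(Q_0)^{1/2}.
\end{equation}

Let $I=[-\tau,\tau]$ with $\tau\leq1$; all norms in time are taken over $I$. Since
$\frac12-\frac d8\geq\frac18$, H\"older's inequality in time and
Lemma \ref{lem:product}$(ii)$ give
\begin{equation}\label{basic}
\|g\|_{L^2Z}\lesssim\tau^{\frac18},\qquad
\|u\|_{L^2Z}\lesssim\tau^{\frac18}\|u\|_X,\qquad
\|Va\|_{L^1\bH^1}\lesssim\|V\|_{L^2H^1}\|a\|_{L^2Z}.
\end{equation}
For a real potential $V\in L^2H^1$, define
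$$
\Phi_V(u)(t)=S(t)u_0-i\int_0^tS(t-s)\big(V(g+u)\big)(s)\,ds .
$$

\begin{lemma}\label{lem:linear}
$(i)$ If $\tau^{1/8}\|V\|_{L^2H^1}$ is small enough, then $\Phi_V$ has a fixed
point in $X(I)$.\\
$(ii)$ Let $u\in X(I)$ be a fixed point of $\Phi_V$, and put $a=g+u$ and
$\gamma=aa^*$. Then $V\gamma\in L^1\cH^1$, and $\gamma$ satisfies \eqref{Duhamel}
with this $V$.
\end{lemma}

\begin{proof}
$(i)$ By \eqref{vector} and \eqref{basic}, the affine map $\Phi_V$ is a contraction
on $X(I)$.

$(ii)$ We have $Va\in L^1\bH^1$ and
\begin{equation}\label{a}
S(-t)a(t)=\gamma_0^{1/2}-i\int_0^tS(-s)(Va)(s)\,ds .
\end{equation}
The product rule for $S(-t)a(t)\,(S(-t)a(t))^*$ gives \eqref{Duhamel}. Moreover,
$$
\|Vaa^*\|_{\cH^1}\leq\|Va\|_{\bH^1}\|\la\nabla\ra a\|_{\Op}
\leq\|Va\|_{\bH^1}\big(\sqrt3+\|u\|_{\bH^1}\big).\qedhere
$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:local}]
\textit{Step 1. Existence.} For $u\in X(I)$, set
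$$
V[u]=|g+u|^2-m=V_0+\Re\la u,2g+u\ra_{\ell^2},\qquad\Phi(u)=\Phi_{V[u]}(u).
$$
Note that $V[u]-V[v]=\Re\la u-v,2g+u+v\ra_{\ell^2}$. Let
$M\geq(1+\cT(Q_0))^{1/2}$ and $\|u\|_X,\|v\|_X\leq M$. By
Lemma \ref{lem:product}$(ii)$, \eqref{data} and \eqref{basic},
$$
\|V[u]\|_{L^2H^1}\lesssim\tau^{\frac18}M^2,\qquad
\|V[u]-V[v]\|_{L^2H^1}\lesssim\tau^{\frac18}M\|u-v\|_X .
$$
Hence \eqref{vector} and \eqref{basic} give
\begin{equation}\label{contraction}
\begin{aligned}
\|\Phi(u)\|_X&\leq C\cT(Q_0)^{\frac12}+C\tau^{\frac14}M^3,\\
\|\Phi(u)-\Phi(v)\|_X&\leq C\tau^{\frac14}M^2\|u-v\|_X ,
\end{aligned}
\end{equation}
with $C\geq1$. Take $M=2C(1+\cT(Q_0))^{1/2}$ and $\tau=(2CM^2)^{-4}$. Then $\Phi$
is a contraction on the closed ball of radius $M$ in $X(I)$. Let $u$ be its fixed
point, and put
$$
a=g+u,\qquad\gamma=aa^*,\qquad Q=\gamma-\Pi^-,\qquad V=V[u]=\rho_Q .
$$
By Lemma \ref{lem:linear}$(ii)$, these satisfy \eqref{Duhamel}.

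\textit{Step 2. The solution lies in $\gY^1(I)$.} Both $g$ and $u$ are continuous
in operator norm, so $Q$ is too. Next, $V\in L^\infty L^2$, because
$$
\|V\|_{L^2}\leq\|V_0\|_{L^2}+2\|g\|_{\bL^\infty}\|u\|_{\bL^2}+\|u\|_{\bL^4}^2 .
$$
By \eqref{Duhamel}, the operator $K=\gamma-gg^*$ has the form required in
Lemma \ref{lem:density}, with
$$
K_0=g(0)u_0^*+u_0g(0)^*+u_0u_0^*\in\cH^1,\qquad R=[V,\gamma]\in L^1\cH^1 .
$$
The same is true of $\Pi_2^+Q=\Pi_2^+K$, with $\Pi_2^+K_0$ and $\Pi_2^+R$. Thus
$\Pi_2^+Q\in\cS^1(I)$ and $|\nabla|^{1/2}\rho_K\in L^2H^{1-\eta}$. Since
$V=V_0+\rho_K$ and $V_0\in L^\infty H^2$, we conclude that
$V\in L^2H^{\frac32-\eta}$.

\textit{Step 3. Uniqueness.} Let $\tilde Q=\tilde\gamma-\Pi^-$ be a solution of
class $\gY^1$ near $t=0$, with datum $Q_0$. Put
$\tilde V=\rho_{\tilde Q}\in L^2H^1$. We have
$\Pi_2^-\tilde\gamma\in L^\infty\bL^\infty$ by Lemma \ref{lem:product}$(i)$, and
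$\Pi_2^+\tilde\gamma=\Pi_2^+\tilde Q\in L^\infty\cH^1\subset L^\infty\bL^4$.
Therefore
\begin{equation}\label{Vgamma}
\|\tilde V\tilde\gamma\|_{\gS^2}
\leq\|\tilde V\|_{L^2}\|\Pi_2^-\tilde\gamma\|_{\bL^\infty}
+\|\tilde V\|_{L^4}\|\Pi_2^+\tilde\gamma\|_{\bL^4}\in L^2_t .
\end{equation}
On a short interval, Lemma \ref{lem:linear} provides a fixed point $\tilde u\in X$
of $\Phi_{\tilde V}$. Let $\tilde a=g+\tilde u$. The self-adjoint operator
$D=\tilde\gamma-\tilde a\tilde a^*$ satisfies $\tilde VD\in L^1\gS^2$ and
$$
S(-t)D(t)S(t)=-i\int_0^tS(-s)[\tilde V,D](s)S(s)\,ds .
$$
So $D(t)\in\gS^2$, the function $\|D(t)\|_{\gS^2}^2$ is absolutely continuous, and
$$
\frac d{dt}\|D\|_{\gS^2}^2
=2\Im\iint\big(\tilde V(x)-\tilde V(x')\big)|D(x,x')|^2\,dx\,dx'=0 .
$$
Hence $\tilde\gamma=\tilde a\tilde a^*$. It follows that $\tilde V=V[\tilde u]$, so
$\tilde u$ is a fixed point of $\Phi$. The second line of \eqref{contraction}, with
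$M$ large and $\tau$ small, shows that $\tilde u=u$ near $t=0$.
\end{proof}

\section{Conservation of the relative energy}\label{sec:energy}

We keep the notation $a,\gamma,Q,V$ of Step 1 above. We will use the Lions--Magenes
lemma \cite[Chapter III, Lemma 1.2]{Te}: if a real function $v\in L^2(I;H^1)$ has
$\partial_tv\in L^2(I;H^{-1})$, then $v$ has a representative in $C(I;L^2)$, whose
squared norm is absolutely continuous with derivative $2\la\partial_tv,v\ra$.

\begin{proof}[Proof of Theorem \ref{thm:energy}]
\textit{Step 1. The holes.} Since $|V|\leq m+|a|^2$ and
$a\in L^2Z\subset L^2\bL^\infty$, the real potential $V$ belongs to $L^1L^\infty$.
The Dyson series therefore defines unitary operators $U(t)$ such that
$\psi(t)=U(t)f$ is the unique solution in $C(I;L^2)$ of
$$
S(-t)\psi(t)=f-i\int_0^tS(-s)(V\psi)(s)\,ds .
$$
By \eqref{a}, $a(t)=U(t)\gamma_0^{1/2}$. Define $b(t)=U(t)(1-\gamma_0)^{1/2}$. Then
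\begin{equation}\label{Pauli}
aa^*+bb^*=1 .
\end{equation}
In particular, $0\leq\gamma(t)\leq1$, and $a$ and $b$ have operator norm at most
$1$.

\textit{Step 2. The kinetic energy.} Put $A=H_+^{1/2}a$ and $B=H_-^{1/2}b$. By
\eqref{T} and \eqref{Pauli},
$$
\cT(Q(t))=\|A(t)\|_{\gS^2}^2+\|B(t)\|_{\gS^2}^2 ,
$$
so $A(0),B(0)\in\gS^2$. The operator $H_-$ has a bounded symbol with compact
support, and hence $\|H_-^{1/2}\varphi\|_{\gS^2}\lesssim\|\varphi\|_{L^2}$.
Together with Lemma \ref{lem:product}$(ii)$, this gives
\begin{equation}\label{force}
\|H_+^{1/2}\varphi a\|_{\gS^2}+\|H_-^{1/2}\varphi b\|_{\gS^2}
\lesssim(1+\|a\|_Z)\|\varphi\|_{H^1}.
\end{equation}
Consequently, both integrands in
\begin{align*}
S(-t)A(t)&=A(0)-i\int_0^tS(-s)H_+^{1/2}(Va)(s)\,ds,\\
S(-t)B(t)&=B(0)-i\int_0^tS(-s)H_-^{1/2}(Vb)(s)\,ds
\end{align*}
belong to $L^1\gS^2$. Thus $A,B\in C(I;\gS^2)$, and $Q(t)\in\cK$ for all $t\in I$.
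Moreover, $\cT(Q(t))$ is absolutely continuous, and
\begin{equation}\label{kinetic}
\frac d{dt}\cT(Q(t))=J_t(V(t)),
\end{equation}
where, for real $\varphi\in H^1$,
$$
J_t(\varphi)=2\Im\Big\{\la A,H_+^{1/2}\varphi a\ra_{\gS^2}
+\la B,H_-^{1/2}\varphi b\ra_{\gS^2}\Big\}(t).
$$
By \eqref{force}, $\|J_t\|_{H^{-1}}\lesssim\cT(Q(t))^{1/2}(1+\|a(t)\|_Z)$, so
$J\in L^2(I;H^{-1})$.

\textit{Step 3. The density.} We claim that for real $\varphi\in C_c^\infty(\R^d)$
and all $t\in I$,
\begin{equation}\label{continuity}
\int\varphi V(t)\,dx-\int\varphi V(0)\,dx=-\int_0^tJ_s(\varphi)\,ds .
\end{equation}
Each $a_j$ lies in $C(I;H^1)$ and solves $i\partial_ta_j=(H+V)a_j$. The local
conservation of mass for $a_j$ reads
\begin{align*}
\frac d{dt}\int\varphi|a_j|^2dx&=-2\Im\la Ha_j,\varphi a_j\ra\\
&=-2\Im\Big\{\la H_+^{1/2}a_j,H_+^{1/2}\varphi a_j\ra
-\la a_j,H_-\varphi a_j\ra\Big\}.
\end{align*}
The operator $H_-\varphi$ is trace class. Indeed, it equals
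$H_-\theta(-i\nabla)\varphi$ for any $\theta\in C_c^\infty$ equal to $1$ on the unit
ball, and $\theta(-i\nabla)\varphi$ has a Schwartz kernel. The sum over $j$ of the
absolute values of the terms in braces is therefore at most
$\|A\|_{\gS^2}\|\varphi a\|_{\bH^1}+\|H_-\varphi\|_{\gS^1}$, which is integrable in
time. So we may integrate in time and sum over $j$, obtaining
$$
\int\varphi\big(V(t)-V(0)\big)dx
=-2\int_0^t\Im\Big\{\la A,H_+^{1/2}\varphi a\ra_{\gS^2}
-\Tr(a^*H_-\varphi a)\Big\}\,ds .
$$
Now we pass from particles to holes. By \eqref{Pauli} and cyclicity of the trace,
$$
-\Tr(a^*H_-\varphi a)=\Tr(b^*H_-\varphi b)-\Tr(H_-\varphi)
=\la B,H_-^{1/2}\varphi b\ra_{\gS^2}-\Tr(H_-\varphi).
$$
The number $\Tr(H_-\varphi)$ is real, since $H_-$ and $\varphi$ are self-adjoint.
This proves \eqref{continuity}.

\textit{Step 4. Conclusion.} By \eqref{continuity}, $\partial_tV=-J\in L^2H^{-1}$.
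Since $V\in L^2H^1$, the Lions--Magenes lemma applies. The continuous
representative equals $V(t)$ for every $t$, because \eqref{continuity} holds for
every $t$. Thus $\|V(t)\|_{L^2}^2$ is absolutely continuous, and
$$
\frac d{dt}\,\frac12\|V(t)\|_{L^2}^2=-J_t(V(t)).
$$
Adding this to \eqref{kinetic} shows that $\cE(Q(t))$ is constant.
\end{proof}

\section{Proof of the main theorem (Theorem \ref{thm:main})}\label{sec:global}

By Theorem \ref{thm:energy}, $\cE(Q_0)$ is finite, and the local solution stays in
$\cK$ with $\cT(Q(t))\leq\cE(Q(t))=\cE(Q_0)$. We may therefore apply
Theorems \ref{thm:local} and \ref{thm:energy} repeatedly, in both directions of
time, with the fixed step $c(1+\cE(Q_0))^{-4}$. This produces a solution $Q$ on
$\R$, with values in $\cK$ and constant energy. A bounded interval is covered by
finitely many steps, so $Q\in\gY^1((-T^-,T^+))$ for all finite $T^\pm>0$.

Let $\tilde Q\in\gY^1((-T^-,T^+))$ be another solution with the same datum. The set
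of times at which $\tilde Q(t)=Q(t)$ contains $0$, and it is closed by continuity
in operator norm. It is open by Theorem \ref{thm:local}, applied at such a time to
the datum $Q(t)\in\cK$. Hence $\tilde Q=Q$ on $(-T^-,T^+)$. \qed

\appendix

\section{Relative energy}

The Lieb--Thirring inequality at positive density \cite[Theorem 2.1]{FLLS} states
that, for $d\geq2$, every $\gamma-\Pi^-\in\cK$ is locally trace class and satisfies
\begin{equation}\label{LT}
\int_{\R^d}\Big\{\rho_\gamma^{1+\frac2d}-m^{1+\frac2d}
-\big(1+\tfrac2d\big)m^{\frac2d}(\rho_\gamma-m)\Big\}dx
\leq C_d\,\cT(\gamma-\Pi^-).
\end{equation}
We deduce from it the bounds on the data that were used in \eqref{data}.

\begin{lemma}\label{lem:data}
Let $Q_0=\gamma_0-\Pi^-\in\cK$ and $g(t)=S(t)\Pi_2^-\gamma_0^{1/2}$. Then, for all
$t\in\R$,
$$
\|\Pi_2^+\gamma_0^{1/2}\|_{\bH^1}^2\leq3\,\cT(Q_0),\qquad
\big\||g(t)|^2-m\big\|_{H^2}^2\lesssim\cT(Q_0).
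$$
\end{lemma}

\begin{proof}
The first bound follows from $(1-\Delta)\Pi_2^+\leq3H_+$ and
$\|H_+^{1/2}\gamma_0^{1/2}\|_{\gS^2}^2\leq\cT(Q_0)$.

For the second, note that $0\leq gg^*\leq\Pi_2^-$. The operators $S(t)$ and
$\Pi_2^-$ commute with $H_\pm$, and $H_-^{1/2}\Pi_2^-=H_-^{1/2}$. Hence \eqref{T}
gives $\cT(gg^*-\Pi^-)\leq\cT(Q_0)$. The density $|g|^2$ of $gg^*$ takes values in
$[0,2^{d/2}m]$, and on this interval $s\mapsto s^{1+2/d}$ is uniformly convex. So
\eqref{LT} yields $\||g|^2-m\|_{L^2}^2\lesssim\cT(Q_0)$. Finally, the series
$|g|^2=\sum_j|g_j|^2$ converges boundedly, and each term has Fourier transform
supported in $\{|\xi|\leq2\sqrt2\}$. The same then holds for $|g|^2-m$, whose $H^2$
and $L^2$ norms are therefore comparable.
\end{proof}

\end{document}
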